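\documentclass[10pt,aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{A stronger supernova axion constraint from resonant conversion of neutral pions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indication of the diffuse supernova neutrino background (DSNB) has been used to limit the axion-proton coupling to $|g_{ap}|<1.3\times10^{-9}$. The tighter SN~1987A limit, $6\times10^{-10}$, depends on a disputed population of thermal $\pi^-$. We identify an emission channel missing from both analyses: in nuclear matter the $\pi^0$ dispersion relation crosses the light cone, where pions convert resonantly into axions. We derive the emissivity in closed form and bound it from both sides with sum rules. In the $\Delta$-hole model it exceeds corrected nucleon bremsstrahlung by an order of magnitude. The SN~1987A energy-loss criterion then gives $|g_{ap}|<5.4\times10^{-10}$ without any thermal $\pi^-$, and $5.0\times10^{-10}$ with them. The limit from the DSNB alone improves only slightly, to $1.2\times10^{-9}$ at $1\sigma$, through flavor mixing.
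\end{abstract}

\maketitle

\section{Introduction}

A protoneutron star (PNS) that radiates axions has less energy left for neutrinos. The SN~1987A burst has therefore long been used to limit the axion-nucleon couplings~\cite{early,Raffelt}. Mori, Takiwaki, Kohri, and Mori~\cite{MTKM} recently applied the argument to the diffuse supernova neutrino background (DSNB) indicated by Super-Kamiokande~\cite{SK}, and found $|g_{ap}|<1.3\times10^{-9}$ at $1\sigma$. Neutron-star cooling, which is also independent of SN~1987A, gives $|g_{ap}|<1.5\times10^{-9}$ at 95\% confidence~\cite{Buschmann}.

The supernova limits depend on the axion emissivity of hot nuclear matter. Corrections to one-pion exchange (OPE) lower nucleon bremsstrahlung by about an order of magnitude~\cite{Carenza19}. The reaction $\pi^-p\to na$ raises the total again~\cite{Carenza21}, especially when contact and $\Delta(1232)$ diagrams are included~\cite{Choi,Ho}. It leads to the conventional limit $|g_{ap}|<6\times10^{-10}$~\cite{Lella}. However, the $\pi^-$ may be too heavy in neutron-rich matter to be abundant~\cite{Fore}, and Ref.~\cite{Fiorillo} omits this reaction when setting limits. Arcangeli \textit{et al.}~\cite{Arcangeli} have since found that the $\Delta$ roughly doubles the axion luminosity without relying on thermal pions.

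Here we include the coherent mixing of the axion with the in-medium $\pi^0$. The ingredients are well known separately. The $p$-wave pion-nucleon attraction makes the pion branch spacelike~\cite{EW,Chanfray}. The axial current at zero four-momentum squared probes pion propagation in nuclei, as Adler and Bell showed for neutrino scattering~\cite{AdlerBell}. Resonant production at a level crossing is familiar for dark photons~\cite{mixing}, and sum rules have been applied to the nucleon spin response~\cite{Sigl}. To our knowledge, the resulting axion emission and the bounds on it derived below are new.

For Kim-Shifman-Vainshtein-Zakharov (KSVZ) axions with $g_{an}\simeq0$, the resonant channel and the SN~1987A energy-loss criterion give
\begin{equation}
|g_{ap}|<5.4\times10^{-10}.\label{main}
\end{equation}
With $g_{ap}=-0.47m_N/f_a$ and $m_a=5.7\,(10^9\,{\rm GeV}/f_a)$\,meV~\cite{Cortona}, this corresponds to
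\begin{equation}
f_a>0.82\times10^9\,{\rm GeV},\qquad m_a<6.9\,{\rm meV}.
\end{equation}
The same criterion gives $1.6\times10^{-9}$ for bremsstrahlung and $9.3\times10^{-10}$ after adding the $\pi^-p$ rate of Ref.~\cite{Carenza21}. Equation~(\ref{main}) is 2.4 times tighter than the limit of Ref.~\cite{MTKM}, but unlike that limit it relies on SN~1987A. For the DSNB alone we obtain only a 5--15\% improvement. No new simulations are used: our numbers follow from the formulas below and published inputs.

\section{Axion Emissivity}

The axion-nucleon interaction is
\begin{equation}
\mathcal L=\sum_{N=p,n}\frac{g_{aN}}{2m_N}\bar N\gamma^\mu\gamma_5N\,\partial_\mu a .
\end{equation}
We split it into isoscalar and isovector parts, $g_{0,1}=(g_{ap}\pm g_{an})/2$, and first treat $g_1$. By chiral symmetry, this part and the $\pi^0$ couple to the same axial current $J^\mu=(g_A/2)\bar N\gamma^\mu\gamma_5\tau_3N+\dots$, where the dots include the $N\Delta$ transition. We adopt
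\begin{align}
\mathcal L={}&\tfrac12(\partial a)^2+\tfrac12(\partial\pi^0)^2-\tfrac12M^2(\pi^0)^2\nonumber\\
&+f_\pi^{-1}J^\mu\partial_\mu(\pi^0+\theta a),\label{L}\\
\theta={}&\frac{f_\pi g_1}{g_Am_N}=\frac{g_{ap}-g_{an}}{26.0},
\end{align}
with $f_\pi=92.2$\,MeV, $g_A=1.275$, and $m_N=939$\,MeV. Nonderivative medium effects are represented by $M$, which we set to 135\,MeV and vary later. The axion mass is negligible, so its four-momentum obeys $q^2=0$. Kinetic mixing is proportional to $q^2$ and drops out.

Let $\Pi(\omega)$ be the irreducible retarded $\pi^0$ self-energy at $|\mathbf k|=\omega$. By Eq.~(\ref{L}), the irreducible $a\pi$ and $aa$ self-energies are $\theta\Pi$ and $\theta^2\Pi$. Including the intermediate pion, whose propagator is $(q^2-M^2-\Pi)^{-1}$, gives
\begin{equation}
\Pi_a=\theta^2\left(\Pi-\frac{\Pi^2}{M^2+\Pi}\right)=\theta^2\frac{M^2\Pi}{M^2+\Pi}.\label{Pia}
\end{equation}
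The energy loss per unit volume and time is~\cite{Weldon}
\begin{equation}
Q=\frac1{2\pi^2}\int_0^\infty d\omega\,\frac{\omega^2\,(-{\rm Im}\,\Pi_a)}{e^{\omega/T}-1}.\label{Q}
\end{equation}
Summing individual reactions incoherently amounts to $\Pi_a\simeq\theta^2\Pi$. This fails near ${\rm Re}\,\Pi=-M^2$, where the pion branch meets the light cone.

To bound $Q$ without knowing the line shape, we write $\Pi=-s\chi(s)$ with $s=\omega^2$. We assume the unsubtracted forward dispersion relation
\begin{equation}
\chi(s)=\int\frac{\omega'^2\,d\lambda(\omega')}{\omega'^2-s},\qquad
d\lambda=\frac{-2\,{\rm Im}\,\Pi}{\pi\omega^3}\,d\omega\ge0.\label{disp}
\end{equation}
Its first two moments define a polarizability $\alpha=\chi(0)$ and a frequency $\Omega$ through $\chi'(0)=\alpha/\Omega^2$. With $\Pi_a=-\theta^2s\chi_a$, Eq.~(\ref{Pia}) becomes
\begin{equation}
\frac1{\chi_a(s)}=\frac1{\chi(s)}-\frac{s}{M^2}.\label{inv}
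\end{equation}

For ${\rm Im}\,s>0$, both $1/\chi$ and $-s/M^2$ have negative imaginary parts. Hence $\chi_a$ is analytic there and ${\rm Im}\,\chi_a>0$. It is also positive and finite for $s\le0$, and it vanishes as $s\to-\infty$. A function with these properties is a Stieltjes function~\cite{SSV}. That is, it has the form (\ref{disp}) with some positive measure $d\nu$, and $-{\rm Im}\,\Pi_a\,d\omega=(\pi/2)\theta^2\omega^3d\nu$.

Equation~(\ref{inv}) at $s=0$ gives $\int d\nu=\alpha$. Denoting averages over $d\nu/\alpha$ by brackets, we obtain
\begin{equation}
Q=\frac{\theta^2\alpha T^5}{4\pi}\left\langle h(\omega/T)\right\rangle,\qquad h(x)=\frac{x^5}{e^x-1}.\label{Qh}
\end{equation}
The derivative of Eq.~(\ref{inv}) at $s=0$ gives
\begin{equation}
\langle\omega^{-2}\rangle=\frac1{\Omega^2}+\frac{\alpha}{M^2}\equiv\frac1{\omega_r^2}.\label{sr1}
\end{equation}
For $s<0$, Eq.~(\ref{inv}) implies $-s\chi_a\le M^2$. As $s\to-\infty$ the left side increases to $\int\omega^2d\nu$, so
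\begin{equation}
\langle\omega^2\rangle\le M^2/\alpha.\label{sr2}
\end{equation}
Mixing thus conserves the total strength $\alpha$ and moves it to lower frequency, where the Boltzmann suppression is weaker.

These sum rules imply a lower bound on $Q$. For all $x>0$,
\begin{equation}
5\ln x-x\ge5\ln\frac{20}{3e}-\frac{9x^2}{320}-\frac{500}{27x^2}.\label{ineq}
\end{equation}
To see this, set $x=20t/3$. The difference of the two sides vanishes at $t=1$, and its derivative is $5(t-1)^3(3t+1)/(6t^3)$, so $t=1$ is its global minimum. Jensen's inequality gives $\langle h\rangle\ge\exp\langle5\ln x-x\rangle$. Inserting Eqs.~(\ref{sr1})--(\ref{ineq}),
\begin{equation}
\langle h\rangle\ge88.7\exp\left(-\frac{9M^2}{320\,\alpha T^2}-\frac{500\,T^2}{27\,\omega_r^2}\right).\label{low}
\end{equation}

In the other direction, $h\le21.2$ everywhere. Moreover $h(x)/x^2\le1.422$, so Eq.~(\ref{sr2}) gives
\begin{equation}
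Q\le0.114\,\theta^2M^2T^3\label{up}
\end{equation}
for any set of isovector reactions.

\section{SN 1987A}

We evaluate $\alpha$ and $\Omega$ in the $\Delta$-hole model~\cite{EW}. The nucleon-hole term vanishes on the light cone, because the forward pseudovector Born amplitude is proportional to $(q^2)^2$.

A massless quantum excites a nucleon at rest to a $\Delta$ at $\omega_\Delta=(m_\Delta^2-m_N^2)/2m_N=339$\,MeV. The center-of-mass momentum is then $k_0=\omega_\Delta m_N/m_\Delta$. For a quantum with the couplings of a $\pi^0$, the $p$-wave partial width is $\Gamma_0=\frac23\Gamma_\Delta(k_0/k_\pi)^3$. Here $\Gamma_\Delta=117$\,MeV, and $k_\pi=227$\,MeV is the momentum in the physical decay. The isospin factor $2/3$ applies to both protons and neutrons, so the result is independent of the proton fraction.

The integrated Breit-Wigner cross section is
\begin{equation}
\int\sigma\,d\omega=\frac{4\pi^2\Gamma_0}{k_0^2}\frac{m_\Delta}{m_N}.
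\end{equation}
We insert $-{\rm Im}\,\Pi=n\omega\sigma$ into Eq.~(\ref{disp}), where $n$ is the nucleon density. For a narrow $\Delta$ this gives $\chi_0=\alpha_0/(1-s/\omega_\Delta^2)$, with
\begin{equation}
\alpha_0=\frac{16\pi}{3}\frac{\Gamma_\Delta\,n}{k_\pi^3\omega_\Delta}=0.227\,\frac{\rho}{10^{14}\,{\rm g\,cm^{-3}}}.\label{a0}
\end{equation}
As a check, $\alpha_0/n=1.35\,m_{\pi^\pm}^{-3}$ is close to the analogous on-shell coefficient $d_{10}^+=1.16\,m_{\pi^\pm}^{-3}$ from $\pi N$ scattering~\cite{RS}.

Short-range repulsion enters through $1/\chi=1/\chi_0+g'$, so that
\begin{equation}
\alpha=\frac{\alpha_0}{1+g'\alpha_0},\qquad\Omega^2=\omega_\Delta^2(1+g'\alpha_0).\label{gp}
\end{equation}
We take the Landau-Migdal parameter $g'=1/3$~\cite{Rapp} and also consider the upper end of the usual range, $g'=0.6$~\cite{Ko}.

Since $\chi=\alpha/(1-s/\Omega^2)$, Eq.~(\ref{inv}) gives $\chi_a=\alpha/(1-s/\omega_r^2)$. The whole strength lies at the level crossing, and
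\begin{equation}
Q_{\rm res}=\frac{\theta^2}{4\pi}\,\frac{\alpha\,\omega_r^5}{e^{\omega_r/T}-1}.\label{res}
\end{equation}
The axions escape freely. By Eq.~(\ref{Pia}), the optical depth of the resonant layer is $\pi\theta^2M^2H/\omega_r$, where $H$ is the scale height of $\chi$. It is about $4\times10^{-3}$ for $H=5$\,km at the coupling in Eq.~(\ref{main}).

The energy-loss criterion requires $\epsilon=Q/\rho<10^{19}$\,erg\,g$^{-1}$\,s$^{-1}$~\cite{Raffelt}. Following Ref.~\cite{Carenza21}, we apply it at $\rho=2.6\times10^{14}$\,g\,cm$^{-3}$ and $T=30$\,MeV. There $\alpha_0=0.590$, $\alpha=0.493$, $\Omega=371$\,MeV, $\omega_r=171$\,MeV, and $h(\omega_r/T)=20.2$. Using $1\,{\rm MeV}^5=3.17\times10^{47}$\,erg\,cm$^{-3}$\,s$^{-1}$, we find
\begin{equation}
\epsilon_{\rm res}=3.5\times10^{37}\,(g_{ap}-g_{an})^2\ {\rm erg\,g^{-1}\,s^{-1}},\label{eps}
\end{equation}
which yields Eq.~(\ref{main}).

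Table~II of Ref.~\cite{Carenza21} gives $f_a>2.71\times10^8$\,GeV for bremsstrahlung at this point, and $f_a>4.75\times10^8$\,GeV with $\pi^-p\to na$ added. In the units of Eq.~(\ref{eps}), these correspond to $\epsilon_{NN}=0.38\times10^{37}g_{ap}^2$ and $\epsilon_\pi=0.78\times10^{37}g_{ap}^2$.

Switching off the mixing ($M\to\infty$, $g'=0$) reduces Eq.~(\ref{res}) to the rate $Q_\Delta$ of thermal $\Delta\to Na$ decays, with $\epsilon_\Delta=0.47\times10^{37}g_{ap}^2$. This roughly doubles the bremsstrahlung loss, in line with Ref.~\cite{Arcangeli}, and the sum would give $|g_{ap}|<1.1\times10^{-9}$. The level crossing multiplies the $\Delta$ contribution by seven.

\begin{table*}
\caption{Emissivities in $10^{32}$\,erg\,cm$^{-3}$\,s$^{-1}$ for $|g_{ap}|=4.7\times10^{-10}$ and $g_{an}=0$. The PNS conditions, $Q_{NN}$, and $Q_\pi$ are from Table~I of Ref.~\cite{Carenza21}. $Q_{\rm res}$ is Eq.~(\ref{res}) with $g'=1/3$. $Q_{\rm min}$ follows from Eqs.~(\ref{Qh}) and (\ref{low}) with $g'=0.6$.}\label{tab}
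\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$t_{\rm pb}$ [s] & $\rho$ [$10^{14}$\,g\,cm$^{-3}$] & $T$ [MeV] & $\omega_r$ [MeV] & $Q_{\rm res}$ & $Q_{\rm min}$ & $Q_{NN}$ & $Q_\pi$ & $Q_{NN}+4Q_\pi$ & $Q_{NN}+Q_\Delta$\\\hline
1 & 1.45 & 37.07 & 204 & 35 & 21 & 1.37 & 4.63 & 20 & 14\\
2 & 2.08 & 38.93 & 183 & 63 & 45 & 3.28 & 8.87 & 39 & 32\\
4 & 3.10 & 40.56 & 162 & 98 & 77 & 9.08 & 15.87 & 73 & 70\\
6 & 3.65 & 39.91 & 153 & 100 & 79 & 12.92 & 14.99 & 73 & 76
\end{tabular}
\end{ruledtabular}
\end{table*}

The limit of Ref.~\cite{Lella} uses a luminosity criterion on a PNS profile, so a direct comparison of emissivities is more informative than one of limits. Table~\ref{tab} makes it at four published PNS conditions. The contact and $\Delta$ diagrams raise the KSVZ $\pi^-p$ rate about fourfold~\cite{Choi,Ho}, so we represent the conventional emissivity by $Q_{NN}+4Q_\pi$. The resonant channel alone exceeds this by a factor of 1.4--1.8, and it exceeds $Q_{NN}+Q_\Delta$ by a factor of 1.3--2.5. Even $Q_{\rm min}$, which combines the larger $g'$ with an arbitrary line shape, is at least as large as either.

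Other isovector reactions cannot simply be added to $Q_{\rm res}$, because they also modify the resonance. Consider a small extra strength $\delta\chi=\alpha_1s_1/(s_1-s)$ at $s_1=\omega_1^2$. Equation~(\ref{inv}) gives $\delta\chi_a=(\chi_a/\chi)^2\delta\chi$. By Eq.~(\ref{Qh}), a term $R/(s_i-s)$ in $\chi_a$ contributes $\theta^2R\,\phi(s_i)/4\pi$ to $Q$, where $\phi=\omega^3/(e^{\omega/T}-1)$. Summing the simple pole at $s_1$ and the double pole at $s_r=\omega_r^2$, we find that $\delta Q$ equals the unmixed emissivity of the extra reaction times
\begin{equation}
K=\frac{s_r^2}{\phi(s_1)}\,\frac{u(s_1)-u(s_r)-u'(s_r)(s_1-s_r)}{(s_1-s_r)^2},
\end{equation}
where $u(s)=(1-s/\Omega^2)^2\phi(s)$. At the reference point, $K=-0.96$, 0.16, 0.65, 1.2, and 2.4 for $\omega_1/T=1$, 2, 4, 6, and 8. It stays positive at higher frequency, where the tangent to $u$ at $s_r$ is negative.

Bremsstrahlung samples both signs of $K$, and its unmixed rate is only 11\% of $Q_{\rm res}$. We omit it, together with its isoscalar-isovector interference.

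The $\pi^-p$ rate of Ref.~\cite{Carenza21} is proportional to $\frac43g_0^2+\frac23g_1^2$. There is no cross term, so its isoscalar part does not mix with the $\pi^0$ and adds directly. Its isovector part lies at $\omega\gtrsim3T$, where $K>0$, and to first order can only add further. Keeping just the isoscalar part, $\frac23\epsilon_\pi$, gives
\begin{equation}
|g_{ap}|<5.0\times10^{-10}\quad(\text{with thermal }\pi^-).
\end{equation}

\section{DSNB}

The limit of Ref.~\cite{MTKM} rests on simulations that use a modified OPE rate~\cite{MM}. Since $Q\propto g_{ap}^2$, a uniform tenfold reduction of that rate would relax the limit to about $4\times10^{-9}$. The resonant channel is 8--26 times the corrected bremsstrahlung rate in Table~\ref{tab}, so it supplies an order of magnitude in the hot core. However, it falls exponentially once $T\ll\omega_r/5$. We therefore do not rescale the simulated light curves with it.

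The DSNB limit can still be tightened within the setup of Ref.~\cite{MTKM}, which takes the $\bar\nu_e$ survival probability to be $P=1$. Neutrinos arrive as incoherent mass eigenstates~\cite{Dighe}. If $P_i$ is the probability that an initial $\bar\nu_e$ leaves the star in state $i$, then, neglecting Earth matter effects,
\begin{equation}
P=\sum_i|U_{ei}|^2P_i\le|U_{e1}|^2=0.68 .
\end{equation}
This standard bound holds whatever collective flavor conversion occurs.

Let $\delta$ be the fractional loss of flux at $P=0$. We assume that axion cooling reduces the $\bar\nu_x$ flux at least as strongly as the $\bar\nu_e$ flux. The predicted flux is then at most $1-(1-P)\delta$ times that of Ref.~\cite{MTKM}. Their linear fit falls from $F_0$ at zero coupling to the $1\sigma$ lower edge $F_-=2.1$\,cm$^{-2}$\,s$^{-1}$ at $|g_{ap}|=1.3\times10^{-9}$. The limit becomes
\begin{equation}
\frac{|g_{ap}|}{1.3\times10^{-9}}<\frac{F_0-F_-/[1-(1-P)\delta]}{F_0-F_-}.
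\end{equation}

The right side increases with $F_0$ and decreases with $\delta$. The models of Ref.~\cite{MTKM} are consistent with the observed band, so we take its upper edge, $F_0=5.2$\,cm$^{-2}$\,s$^{-1}$. The reported $\delta$ is a few tens of percent~\cite{MTKM,Lunardini}, and we take $\delta=0.2$. For $P=0.68$ this gives
\begin{equation}
|g_{ap}|<1.2\times10^{-9}\quad(1\sigma).\label{dsnb}
\end{equation}
For inverted ordering without collective conversion, $P\simeq0.02$ and the limit is $1.1\times10^{-9}$.

\section{Discussion}

We have shown that the light-cone crossing of the $\pi^0$ branch is a leading source of supernova axions in the $\Delta$-hole model. It gives a limit slightly below the conventional one while removing the dependence on the $\pi^-$ abundance. Among limits that avoid thermal $\pi^-$ and use the same criterion, the gain is a factor of two to three.

Equations~(\ref{Qh})--(\ref{up}) follow exactly from Eqs.~(\ref{L}) and (\ref{disp}) at leading order in $\theta$. The numerical limit also needs the model value of $\alpha$. Taking $g'=0.6$ changes Eq.~(\ref{main}) to $5.9\times10^{-10}$. Varying $M$ from 110 to 150\,MeV changes it by less than 5\%. Allowing arbitrary broadening at fixed $\alpha$ and $\Omega$, Eq.~(\ref{low}) gives at worst $6.1\times10^{-10}$ for $g'=1/3$ and $6.7\times10^{-10}$ for $g'=0.6$.

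We have not included in-medium changes of the $N\Delta$ coupling or mass splitting. They would act mainly through $\alpha$, and the limit scales roughly as $\alpha^{-0.7}$. The energy-loss criterion is itself approximate. The nominal difference between $5.4\times10^{-10}$ and $6\times10^{-10}$ is within these uncertainties, and Table~\ref{tab} is the better measure of the improvement.

There is limited room for further gains from isovector microphysics. For $M\le135$\,MeV, Eq.~(\ref{up}) shows that no set of isovector reactions can push this criterion below about $3.1\times10^{-10}$. Equation~(\ref{main}) is within a factor of two of that value.

The DSNB limit (\ref{dsnb}) is less secure. It inherits the $1\sigma$ level, the single progenitor, and the linear extrapolation of Ref.~\cite{MTKM}. The extrapolation may overstate the suppression, because the first second of neutrino emission is barely affected in the simulations. The flux without axions is also substantially model dependent~\cite{interp}. A stronger DSNB limit will require simulations of several progenitors with the resonant channel included. Equation~(\ref{res}) depends only on $\rho$ and $T$ and can be inserted in them directly.

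\end{document}
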